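\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremz}{Theorem}
\newtheorem{corollaryz}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rmap}{\longrightarrow}

\begin{document}

\title[A short proof of the linearization theorem]{A short proof of the linearization theorem for proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Lie groupoid which is proper at a point is linearizable around the orbit of that point. The main step is one integral equation for maps from the isotropy group to a source fiber. By the implicit function theorem it has a unique solution in each nearby fiber, and uniqueness forces these solutions to form a morphism of groupoids. We integrate only over the isotropy group, and we use no Haar systems, multiplicative vector fields, groupoid metrics or convergence estimates.
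\end{abstract}

\maketitle

\section*{Introduction}

The classical normal forms for compact group actions, for proper submersions and for compact leaves with finite holonomy are all governed by one fact: near an orbit $\OO$, a proper Lie groupoid $\G$ looks like its first order approximation $\NN_{\OO}(\G)$. This was conjectured by Weinstein and proved at fixed points by Zung. The purpose of this note is to give an elementary proof of it, in the general form established by Crainic and Struchiner \cite{CS}.

\begin{theoremz}\label{main}
Suppose that the Lie groupoid $\G$ over $M$ is proper at $x\in M$, and let $\OO$ be the orbit of $x$. Then $\OO$ has open neighborhoods $U$ in $M$ and $V$ in its normal bundle for which there is an isomorphism of Lie groupoids
\[ \NN_{\OO}(\G)|_V\cong \G|_U \]
restricting to the identity over $\OO$.
\end{theoremz}

Nothing is assumed about the topology of the orbit or the local triviality of the source map. The invariant version can be read off from the same proof.

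\begin{corollaryz}\label{cor}
If $\G$ is $s$-proper at $x$, then every neighborhood of $\OO$ contains an invariant one, $U$, with $\G|_U\cong\NN_{\OO}(\G)$.
\end{corollaryz}

Here is the idea when $x$ is a fixed point. Let $K$ be the isotropy group, and let $r$ be a retraction onto $K$ of a neighborhood of $K$ in $\G$. For $y$ near $x$, look for a map $f:K\to s^{-1}(y)$, close to the inclusion of $K$ and with $f(1)=1_y$, such that
\[ \int_K\log\big(a^{-1}\,r(f(a)f(b)^{-1})\,b\big)\,db \quad\text{does not depend on } a\in K. \]
The derivative of this equation is the identity operator, so there is exactly one solution $f_y$. For $c\in K$, the map $a\mapsto f_y(ac)f_y(c)^{-1}$ is again a solution, now over the point $c\cdot y:=t(f_y(c))$. Therefore
\[ f_y(ac)=f_{c\cdot y}(a)\,f_y(c). \]
This is the composition law of an action groupoid of $K$, and actions of compact groups are linear near their fixed points.

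\section{The setting and earlier proofs}

\subsection{\underline{Notations; properness}}
Manifolds are Hausdorff and second countable. We write $s,t:\G\to M$ for the source and the target, $1_y$ for the unit at $y$, and $gh$ for the product of arrows with $s(g)=t(h)$. For $A\subset M$ we put $\G|_A=s^{-1}(A)\cap t^{-1}(A)$, and we call $A$ \textbf{invariant} if it is a union of orbits. If a group $K$ acts on $Y$, the action groupoid $K\ltimes Y$ has an arrow $(a,y)$ from $y$ to $a\cdot y$ for each $a\in K$ and $y\in Y$.

As in \cite{CS}, $\G$ is \textbf{proper at $x$} if every sequence of arrows whose sources and targets tend to $x$ has a convergent subsequence. It is \textbf{$s$-proper at $x$} if this holds whenever the sources tend to $x$.

\subsection{\underline{The local model}}
Throughout the paper,
\[ P=s^{-1}(x),\qquad K=s^{-1}(x)\cap t^{-1}(x),\qquad N=T_xM/T_x\OO. \]
For any Lie groupoid, $K$ is a Lie group embedded in $P$, the orbit $\OO$ is an immersed submanifold, and $t:P\to\OO$ is a principal $K$-bundle \cite[Section 5.1]{MM}. Properness at $x$ makes $K$ compact.

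The groupoid $\G|_{\OO}$ acts linearly on the normal bundle $\NN_{\OO}$ of the orbit: if $g(\tau)$ is a curve in $\G$ with $g(0)\in\G|_{\OO}$, then $g(0)$ takes the normal velocity of $s(g(\tau))$ at $\tau=0$ to that of $t(g(\tau))$. In particular $N$ is a representation of $K$, the \textbf{isotropy representation}. The \textbf{local model} $\NN_{\OO}(\G)$ is the action groupoid $\G|_{\OO}\ltimes\NN_{\OO}$.

We use its usual description in terms of $P$. Let $K$ act on $P$ by $a\cdot p=pa^{-1}$, and diagonally on products. The maps $[p,v]\mapsto pv$ and $[p,q,v]\mapsto(pq^{-1},qv)$ give identifications
\[ \NN_{\OO}=(P\times N)/K,\qquad \NN_{\OO}(\G)=(P\times P\times N)/K. \]
The arrow $[p,q,v]$ goes from $[q,v]$ to $[p,v]$, the product is
\begin{equation}\label{model}
[p,q,v]\,[q,q',v]=[p,q',v],
\end{equation}
and $[p,q,0]$ is the arrow $pq^{-1}$ of $\G|_{\OO}$.

\subsection{\underline{Earlier proofs}}\label{earlier}
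Weinstein \cite[Section 4]{W1} proposed to treat a fixed point by correcting an almost homomorphism from $K$ to the group of bisections of $\G$. In \cite{W2} he reduced orbits of finite type to fixed points. Zung \cite{Z} settled the fixed point case by working in the opposite direction, with maps $\G\to K$. He iterates an averaging process modeled on that of Grove, Karcher and Ruh \cite{GKR}, and proves convergence in every $C^k$-norm.

Crainic and Struchiner \cite{CS} replaced the iteration by the flow of a multiplicative vector field on a deformation of $\G$, and reached arbitrary orbits through Morita invariance (for this passage see also \cite{PPT, dH}). Del Hoyo and Fernandes \cite{dHF} obtained the linearization as the exponential map of a metric compatible with the multiplication. Each of these proofs averages over the groupoid by means of a Haar system.

The simplest proof known to us is Meinrenken's \cite[Section 4.4]{Me}. It combines three earlier results:
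\begin{itemize}
\item the existence of normalized, properly supported Haar systems on proper groupoids (see \cite{C});
\item the averaging formula of \cite{CS}, which uses the tangent groupoid to produce multiplicative vector fields;
\item the theorem of \cite{BLM} that an Euler-like vector field determines a maximal tubular neighborhood, functorially.
\end{itemize}
It assumes that $\G$ is proper everywhere, and it gives an isomorphism between open subgroupoids. To arrive at Theorem \ref{main} one must add two steps: from properness at $x$ to properness near $\OO$, and from open subgroupoids to restrictions to open sets. On the other hand, \cite{dHF} and \cite{Me} also treat invariant submanifolds other than orbits, which we do not.

\subsection{\underline{The present proof}}
We need none of the three results just listed, and we work directly with properness at $x$ and with restrictions to open sets. The only measure is the Haar probability measure of $K$. Compatibility with the multiplication comes from a change of variable in one integral (Lemma \ref{symmetry}).

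Apart from the basic theory of manifolds (flows, tubular neighborhoods, quotients by free actions of compact groups), we use two textbook facts.
\begin{itemize}
\item[(A)] \emph{The implicit function theorem} \cite[Chapter I, \S5]{L}. Let $\EE$ be a Banach space and $F$ a smooth $\EE$-valued map defined near $(x,0)\in M\times\EE$, with $F(x,0)=0$ and $D_uF(x,0)$ invertible. Then for each small $\varepsilon>0$ there is a neighborhood $Y$ of $x$ such that, for $y\in Y$, the equation $F(y,u)=0$ has exactly one solution $u_y$ of norm less than $\varepsilon$, and $y\mapsto u_y$ is smooth.
\item[(B)] \emph{The inverse function theorem along a compact set.} If a smooth map between manifolds is injective on a compact set and has invertible differential at its points, then it is an open embedding on a neighborhood of that set.
\end{itemize}
The words ``by compactness'' will mean that, for $C$ compact, a neighborhood of $C\times\{x\}$ in $C\times M$ contains one of the form $C\times Y$.

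What is new, as far as we know, is the equation of Definition \ref{balanced} and its use in Lemmas \ref{symmetry} and \ref{solve}. It produces the homomorphism into bisections that Weinstein was looking for. The other ingredients are borrowed, although we include their proofs. Averaging logarithms goes back to \cite{GKR, Z}. The initial chart and the way properness is applied follow \cite[Section 2.1]{CS}. The linearization of the action is Bochner's \cite{B}, used as in \cite{Z}. Section \ref{orbits} is Weinstein's reduction \cite{W2} in the gauge form of \cite{CS}, written as an explicit formula.

\section{The fixed point case; balanced maps}

We allow the orbit of $x$ to be zero-dimensional rather than a single point. This costs nothing, and it spares us from proving later that orbits are embedded. In this case $N=T_xM$. A \textbf{ball} in $N$ will always be open, centered at $0$, and taken with respect to a $K$-invariant inner product.

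\begin{theorem}\label{fixed}
Suppose that $\G$ is proper at $x$ and that $\dim\OO=0$. Then some open neighborhood of $x$ can be identified with a ball $B\subset N$, with $x$ corresponding to $0$, in such a way that there is an isomorphism of Lie groupoids
\[ \Psi:K\ltimes B\rmap\G|_B \]
which covers the identity of $B$ and satisfies $\Psi(a,0)=a$.
\end{theorem}

\subsection{\underline{A chart around the isotropy group}}
Let $r$ be the projection of a tubular neighborhood of $K$ in $\G$. Replacing $r(g)$ by $r(g)r(1_{s(g)})^{-1}$, we may assume that $r(1_y)=1$ for $y$ near $x$. Since $\dim\OO=0$, the kernel of $ds$ at $a\in K$ is $T_aK$, so the differential of $(r,s)$ is invertible along $K$. By (B) and compactness, there are open sets $W\supset K$ and $Y_0\ni x$ such that
\[ (r,s):W\rmap K\times Y_0 \]
is a diffeomorphism and $1_y\in W$ for all $y\in Y_0$. Its inverse $\theta$ satisfies $\theta(a,x)=a$ and $\theta(1,y)=1_y$.

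Give the Lie algebra $\kk$ of $K$ an $\Ad$-invariant norm. Let $\log$ be the inverse of the restriction of $\exp$ to a small open ball around $0$. Its domain is invariant under conjugation, and $\log(ckc^{-1})=\Ad_c\log k$.

\subsection{\underline{Balanced maps}}

\begin{definition}\label{balanced}
Let $y\in M$. A continuous map $f:K\to s^{-1}(y)$ is \textbf{balanced} if $f(1)=1_y$, the integrand in
\[ E_f(a)=\int_K\log\big(a^{-1}\,r(f(a)f(b)^{-1})\,b\big)\,db \]
is defined for all $a,b\in K$, and the function $E_f:K\to\kk$ is constant.
\end{definition}

\begin{lemma}\label{symmetry}
If $f$ is balanced and $c\in K$, then $f^c(a):=f(ac)f(c)^{-1}$ is balanced.
\end{lemma}

\begin{proof}
The map $f^c$ takes values in the source fiber over $t(f(c))$, and $f^c(1)$ is the unit there. Since $f^c(a)f^c(b)^{-1}=f(ac)f(bc)^{-1}$, we have
\[ a^{-1}\,r\big(f^c(a)f^c(b)^{-1}\big)\,b
 = c\,\Big((ac)^{-1}\,r\big(f(ac)f(bc)^{-1}\big)\,(bc)\Big)\,c^{-1}. \]
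Take logarithms and integrate over $b$. By invariance of the Haar measure, $E_{f^c}(a)=\Ad_cE_f(ac)$, which does not depend on $a$.
\end{proof}

\begin{lemma}\label{solve}
There are open neighborhoods $Y$ of $x$ in $M$ and $\UU$ of $\{(a,a):a\in K\}$ in $K\times\G$, and a smooth map
\[ \Psi:K\times Y\rmap\G,\qquad s(\Psi(a,y))=y,\quad \Psi(a,x)=a, \]
such that the balanced maps with graph in $\UU$ are exactly the maps $\Psi(\cdot,y)$, $y\in Y$.
\end{lemma}

\begin{proof}
Let $\EE$ be the Banach space of continuous maps $u:K\to\kk$ with $u(1)=0$, with the supremum norm. For $y$ near $x$ and small $u\in\EE$, consider
\[ f_{y,u}(a)=\theta(a\exp u(a),\,y). \]
The integrand of Definition \ref{balanced} for this map is $\lambda(a,b,y,u(a),u(b))$, where
\[ \lambda(a,b,y,\xi,\eta)=\log\Big(a^{-1}\,r\big(\theta(a\exp\xi,y)\,\theta(b\exp\eta,y)^{-1}\big)\,b\Big). \]
At $y=x$ everything takes place in the group $K$, on which $r$ is the identity. Hence
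\begin{equation}\label{at-x}
\lambda(a,b,x,\xi,\eta)=\log\big(\exp\xi\,\exp(-\eta)\big)=\xi-\eta+O(|\xi|^2+|\eta|^2).
\end{equation}
By compactness, $\lambda$ is defined and smooth for all $a,b\in K$, all $y$ near $x$ and all small $\xi,\eta\in\kk$. So $f_{y,u}$ is balanced if and only if $F(y,u)=0$, where $F(y,u)\in\EE$ is given by
\[ F(y,u)(a)=\int_K\big[\lambda(a,b,y,u(a),u(b))-\lambda(1,b,y,0,u(b))\big]\,db. \]
The map $F$ is smooth near $(x,0)$, and its derivatives are computed under the integral sign. This follows from Taylor's formula, since the derivatives of $\lambda$ are uniformly continuous on compact sets. By (\ref{at-x}), $F(x,0)=0$ and
\[ \big(D_uF(x,0)\,w\big)(a)=\int_K\big[(w(a)-w(b))+w(b)\big]\,db=w(a). \]
Thus $D_uF(x,0)$ is the identity, and (A) provides $\varepsilon$, $Y$ and the solutions $u_y$, with $u_x=0$. Put $\Psi(a,y)=f_{y,u_y}(a)$.

To see that $\Psi$ is smooth in both variables, note that the continuous function $\xi=u_y(a)$ of $(a,y)$ solves the finite-dimensional equation
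\[ h(a,y,\xi):=\int_K\big[\lambda(a,b,y,\xi,u_y(b))-\lambda(1,b,y,0,u_y(b))\big]\,db=0. \]
The function $h$ is smooth because $y\mapsto u_y\in\EE$ is smooth, and $\partial_\xi h(a,x,0)$ is the identity by (\ref{at-x}). By compactness we may shrink $Y$ so that $\partial_\xi h(a,y,u_y(a))$ is invertible on $K\times Y$. The ordinary implicit function theorem then shows that $(a,y)\mapsto u_y(a)$ is smooth.

Finally, let
\[ \UU=\{(a,\theta(a\exp\xi,y)):\ a\in K,\ |\xi|<\varepsilon,\ y\in Y\}. \]
The continuous maps $f:K\to s^{-1}(y)$ with $f(1)=1_y$ and with graph in $\UU$ are precisely the $f_{y,u}$ with $y\in Y$, $u\in\EE$ and $\|u\|<\varepsilon$. Such a map is balanced if and only if $u=u_y$.
\end{proof}

\subsection{\underline{Proof of Theorem \ref{fixed}}}
For $c\in K$ and $y\in Y$, define $c\cdot y=t(\Psi(c,y))$. Then $1\cdot y=y$ and $c\cdot x=x$.

\smallskip
\emph{The map $\Psi$ is a morphism.} By Lemma \ref{symmetry}, the map
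\[ a\longmapsto\Psi(ac,y)\Psi(c,y)^{-1}\in s^{-1}(c\cdot y) \]
is balanced. For $y=x$ it is $a\mapsto a$. So, by compactness, its graph lies in $\UU$ for all $c\in K$ and all $y$ in an open neighborhood $Y_1\subset Y$ of $x$. Lemma \ref{solve} now gives $c\cdot y\in Y$ and
\begin{equation}\label{morphism}
\Psi(ac,y)=\Psi(a,c\cdot y)\,\Psi(c,y)\qquad(a,c\in K,\ y\in Y_1).
\end{equation}
Taking targets, $(ac)\cdot y=a\cdot(c\cdot y)$. It follows that $K$ acts on
\[ Y_2=\{y\in Y_1: K\cdot y\subset Y_1\}, \]
which contains $x$ and is open by compactness. By (\ref{morphism}), $\Psi:K\ltimes Y_2\to\G$ is a morphism. Note that $Y_1$, and with it $Y_2$, can be taken as small as we like.

\smallskip
\emph{The action is linear in a suitable chart.} If $y(\tau)$ is a curve through $x$, then $\Psi(a,y(\tau))$ is a curve through $a$ with source $y(\tau)$ and target $a\cdot y(\tau)$. So the derivative of the action at $x$ is the isotropy representation. Choose a smooth map $\chi:Y_2\to N$ with $\chi(x)=0$ and $d_x\chi=\mathrm{id}$. Bochner's average
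\[ y\longmapsto\int_K a^{-1}\chi(a\cdot y)\,da \]
has the same two properties and is equivariant. After shrinking $Y_2$, it identifies $Y_2$ with a $K$-invariant open neighborhood of $0$ in $N$.

\smallskip
\emph{The map $\Psi$ is an isomorphism over a small ball.} Since $\Psi(a,x)=a$ and $s(\Psi(a,y))=y$, the differential of $\Psi$ is injective along $K\times\{x\}$, hence invertible by dimension. By (B) and compactness, we may assume that $\Psi$ is an open embedding on $K\times Y_2$.

Its image contains $\G|_B$ for every sufficiently small ball $B\subset Y_2$. Otherwise there would be a sequence of arrows outside the image, with sources and targets tending to $x$. By properness at $x$, a subsequence would converge to a point of $K$. This is impossible, since the image is open and contains $K$.

As $\Psi(a,y)$ goes from $y$ to $a\cdot y$, it lies in $\G|_B$ exactly when $y\in B$. Hence $\Psi$ maps $K\ltimes B$ isomorphically onto $\G|_B$. \qed

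\subsection{\underline{Comments on the argument}}
We ask $E_f$ to be constant, rather than zero, for the following reason. By (\ref{at-x}), the linearization of $f\mapsto E_f$ is $u\mapsto u-\int_Ku$, whose kernel and cokernel are both copies of $\kk$. The condition $f(1)=1_y$ removes the kernel, and allowing a constant removes the cokernel. Both conditions are preserved by $f\mapsto f^c$.

Zung \cite[Section 2.2]{Z} reports that Weinstein's approach through bisections was held up by the convergence of the corresponding iteration. Here we never solve an equation in the group of bisections. The equation for a balanced map involves one source fiber at a time, and the unknown is never composed with itself. This is why the supremum norm suffices. The relation (\ref{morphism}) between different fibers appears only afterwards, as a consequence of uniqueness.

\section{General orbits; the proof of Theorem \ref{main}}\label{orbits}

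Now let $\G$ be proper at $x$, with an arbitrary orbit $\OO$. We apply Theorem \ref{fixed} on a transversal, and then write each arrow near $\OO$ as a quotient of two arrows starting on the transversal.

\subsection{\underline{Restriction to a transversal}}

\begin{lemma}\label{transversal}
There is an embedded submanifold $\Sigma\ni x$, with $T_xM=T_x\Sigma\oplus T_x\OO$, such that $t$ restricts to a submersion from $Q=s^{-1}(\Sigma)$ to $M$. Moreover, $\G|_\Sigma$ is a Lie groupoid which satisfies the hypotheses of Theorem \ref{fixed} at $x$, with isotropy group $K$ and isotropy representation $N$.
\end{lemma}

\begin{proof}
Start with any $\Sigma$ through $x$ whose tangent space is complementary to $T_x\OO$. Let $q\in Q$ and $z=s(q)$. Since $T_qQ=(ds)^{-1}(T_z\Sigma)$, the map $t|_Q$ is a submersion at $q$ if and only if
\[ T_z\Sigma+ds(\ker d_qt)=T_zM. \]
The second summand is the tangent space at $z$ to the orbit of $z$. So the condition depends only on $z$, and it holds for $z=x$. Taking $q=1_z$ shows that it is open in $z$. Hence it holds everywhere once $\Sigma$ is shrunk.

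It follows that $\G|_\Sigma=(t|_Q)^{-1}(\Sigma)$ is an embedded submanifold on which $t$, and by inversion also $s$, is a submersion onto $\Sigma$. Thus it is a Lie groupoid. Its source fibers have dimension
\[ \dim Q-\dim M=\dim P-\dim\OO=\dim K, \]
so its orbit through $x$ is zero-dimensional. It is proper at $x$, because the limits required by the definition lie in $K\subset\G|_\Sigma$. Finally, the description of the isotropy representation by curves shows that the isomorphism $T_x\Sigma\to N$ is equivariant.
\end{proof}

By Theorem \ref{fixed}, we may shrink $\Sigma$ and identify it with a ball $B\subset N$, so that we have an isomorphism $\Psi:K\ltimes B\to\G|_B$. Then $K$ acts freely on $Q=s^{-1}(B)$ by
\[ a\cdot q=q\,\Psi(a,s(q))^{-1}. \]
This extends the action on $P$, and it makes $s:Q\to B$ equivariant. The orbits of this action are the fibers of $t|_Q$. Indeed, if $t(q)=t(q')$, then $q'^{-1}q$ lies in $\G|_B$, so it equals $\Psi(a,s(q))$ for some $a$, and $q'=a\cdot q$.

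\subsection{\underline{Transport along rays}}
The next lemma is the usual proof of Ehresmann's theorem, carried out equivariantly.

\begin{lemma}\label{transport}
There are a $K$-invariant open set $D\subset P\times B$ containing $P\times\{0\}$ and an equivariant open embedding $\sigma:D\to Q$ with $s(\sigma(p,v))=v$ and $\sigma(p,0)=p$.
\end{lemma}

\begin{proof}
Choose a $K$-invariant Riemannian metric on $Q$. For $v\in N$, lift the constant vector field $v$ on $B$ to the vector field on $Q$ orthogonal to the fibers of $s$, and let $\phi_v^\tau$ be the flow of the lift. Wherever the flow is defined,
\[ s(\phi_v^\tau(q))=s(q)+\tau v,\qquad a\cdot\phi_v^\tau(q)=\phi_{av}^\tau(a\cdot q). \]
Put $\sigma(p,v)=\phi_v^1(p)$ on the open set $D$ where this is defined. The inverse of $\sigma$ is $q\mapsto(\phi_{-s(q)}^{1}(q),s(q))$, which is also smooth and has an open domain.
\end{proof}

\subsection{\underline{Proof of Theorem \ref{main}}}
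Put
\[ Q'=\sigma(D),\qquad U=t(Q')\subset M,\qquad V=D/K\subset\NN_{\OO}. \]
Both $U$ and $V$ are open neighborhoods of $\OO$. Since $Q'$ is $K$-invariant, $Q'=Q\cap t^{-1}(U)$. We claim that
\[ \Phi:\NN_{\OO}(\G)|_V\rmap\G|_U,\qquad \Phi[p,q,v]=\sigma(p,v)\,\sigma(q,v)^{-1}, \]
is the required isomorphism.

The domain of $\Phi$ is the quotient by $K$ of $\{(p,q,v):(p,v),(q,v)\in D\}$. By Lemma \ref{transport}, $\sigma$ identifies this manifold equivariantly with
\[ R=\{(q_1,q_2)\in Q'\times Q':s(q_1)=s(q_2)\}. \]
In turn, $(q_1,q_2)\mapsto(q_1q_2^{-1},q_2)$ is a diffeomorphism from $R$ onto
\[ R'=\{(g,q)\in\G|_U\times Q':s(g)=t(q)\}, \]
with inverse $(g,q)\mapsto(gq,q)$. It turns the diagonal action of $K$ into the action on $q$ alone. Now $t:Q'\to U$ is a surjective submersion whose fibers are the $K$-orbits, so the same is true of its pullback, the projection $R'\to\G|_U$. Passing to quotients, we conclude that $\Phi$ is well defined and is a diffeomorphism.

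It covers the diffeomorphism $V\to U$, $[p,v]\mapsto t(\sigma(p,v))$. It preserves products by (\ref{model}), since the middle factors cancel. Finally, $\Phi[p,q,0]=pq^{-1}$, so $\Phi$ is the identity over $\OO$. \qed

\subsection{\underline{Proof of Corollary \ref{cor}}}
If $\G$ is $s$-proper at $x$, then it is proper at $x$ and $P$ is compact. So $P\times B'\subset D$ for every small ball $B'$. Also $s^{-1}(B')\subset Q'$ for small $B'$, since otherwise a sequence in $Q\setminus Q'$ would converge to a point of $P$. Thus $\sigma(P\times B')=s^{-1}(B')$.

Replace $D$ by $P\times B'$ in the preceding proof. Then $U=t(s^{-1}(B'))$ is invariant, and by compactness of $P$ it lies in any given neighborhood of $\OO$ when $B'$ is small. A radial diffeomorphism $B'\cong N$ is equivariant, so it identifies $\NN_{\OO}(\G)|_V=(P\times P\times B')/K$ with $\NN_{\OO}(\G)$. \qed

\end{document}
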